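\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Separated points and Neumann eigenvalues]
{Applications of separated points to Neumann eigenvalues of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using only the minimax principle and the Brunn--Minkowski inequality, we give short proofs of
\begin{enumerate}
\item Funano's domain monotonicity theorem with a shift of the index; and
\item his reverse domain monotonicity theorem
\end{enumerate}
for Neumann eigenvalues of bounded convex domains. Both are obtained in a stronger form, free of logarithmic factors.
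\end{abstract}

\section{Introduction and the statement of main results}

For a bounded convex domain $\Omega\subseteq\mathbb{R}^n$, write
$0=\lambda_0(\Omega)<\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$
for the Neumann eigenvalues of the Laplacian, repeated according to multiplicity. No smoothness of the boundary is assumed. The notation $\alpha\lesssim\beta$ means that $\alpha/\beta$ is bounded above by an absolute constant.

In contrast to the Dirichlet case, these eigenvalues may increase when the domain is enlarged, as a thin rectangle along the diagonal of a square shows. Funano \cite[Theorem 1.3]{F16} proved that the failure of monotonicity is limited, even if the index is raised by one: for bounded convex domains $\Omega\subseteq\Omega'$ with piecewise smooth boundaries,
\begin{align}\label{eq:old1}
\lambda_k(\Omega')\lesssim (n\log k)^2\lambda_{k-1}(\Omega)\qquad (k\geq 2).
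\end{align}
The main purpose of this paper is to give a simple proof of \eqref{eq:old1}. The proof yields more.

\begin{thm}\label{thm1}
Let $\Omega\subseteq\Omega'$ be bounded convex domains in $\mathbb{R}^n$ and let $k\geq l\geq 1$ be integers. Then
\begin{align*}
\lambda_k(\Omega')\leq \big(40(n+1)\lceil k/l\rceil\big)^2\,\lambda_l(\Omega).
\end{align*}
\end{thm}

The choice $l=k-1$ gives \eqref{eq:old1} without the logarithm:

\begin{cor}
For $\Omega\subseteq\Omega'$ as above and $k\geq 2$ we have
$\lambda_k(\Omega')\lesssim n^2\lambda_{k-1}(\Omega)$.
\end{cor}

The orders $n^2$ and $(k/l)^2$ cannot be lowered. For the former see \cite[Example 1.2]{F16}, and for the latter let $\Omega=\Omega'$ be an interval.

Theorem \ref{thm1} also implies an inequality in the opposite direction.

\begin{thm}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, put $v:=\vol\Omega/\vol\Omega'$. Then
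\begin{align*}
\lambda_l(\Omega')\geq
\Big(\frac{v}{160(n+1)^2\lceil k/l\rceil}\Big)^2\lambda_k(\Omega).
\end{align*}
\end{thm}

For $k\geq3$ and $l=k-2$ this reads $\lambda_{k-2}(\Omega')\gtrsim v^2n^{-4}\lambda_k(\Omega)$. The second main result of \cite{F16}, Theorem 1.5 there, is the same inequality with $v^2n^{-4}$ replaced by
\begin{align}\label{eq:old2}
\min\Big\{\frac{(\log(1-w))^2}{n^8(\log k)^6},\ \frac{1}{n^6(\log k)^4}\Big\},
\end{align}
where $w=v$ if $\Omega=-\Omega$ and $w=2^{-n}v$ in general. Since $\min\{|\log(1-w)|,1\}\leq 2w$, the quantity \eqref{eq:old2} is at most $4v^2n^{-6}$. Thus Theorem \ref{thm2} contains both cases.

We now compare with earlier work. The original proof of \eqref{eq:old1} combines Gromov's ham sandwich method, a theorem of E.~Milman deriving isoperimetry from concentration, the diameter bound of Cheng and Kr\"oger, and the separation theorem of \cite{F17}, which is responsible for the shift of the index. Later Funano \cite{F22} obtained the unshifted inequality $\lambda_k(\Omega')\lesssim n^2\lambda_k(\Omega)$ from the Payne--Weinberger inequality \cite{PW} and concentration estimates for mixed boundary problems. Filonov replaced those estimates by a computation with Bessel functions (\cite[Theorem 3.2]{Fi}, see \cite[Section 3]{FK}). This is the shortest earlier argument we know of, but it treats equal indices only and does not give \eqref{eq:old1}. For $\Omega=\Omega'$, Funano proved
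\begin{align*}
\lambda_{k+1}(\Omega)\lesssim n^4\lambda_k(\Omega)
\quad\text{and}\quad
\lambda_k(\Omega)\lesssim n^{10}(k/l)^2\lambda_l(\Omega)
\end{align*}
in \cite{F23} and \cite{F26} respectively. The first proof again relies on \cite{F17}, and the second on John's theorem and an induction on the dimension. Theorem \ref{thm1} lowers both powers of $n$ to $n^2$.

From \cite{F16,F22} we keep the idea of using the Voronoi partition of a maximal separated set. The main simplification is to shift the index on points, where it is trivial: in a convex set, $l+1$ separated points can be multiplied by walking along the segments that join them. The Bessel functions and concentration estimates are replaced by a single homothety of ratio $n/(n+1)$. The Payne--Weinberger theorem is not needed either, because a Poincar\'e inequality good enough for our purpose follows in a few lines from the Brunn--Minkowski inequality.

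\section{Preliminaries}

\subsection{Minimax principle}
A bounded convex domain $\Omega$ has Lipschitz boundary, so the restrictions of functions in $C^1(\mathbb{R}^n)$ are dense in $H^1(\Omega)$, and
\begin{align}\label{eq:minimax}
\lambda_k(\Omega)=\min_{E}\ \max_{f\in E\setminus\{0\}}
\frac{\int_\Omega|\nabla f|^2}{\int_\Omega f^2},
\end{align}
where $E$ ranges over the $(k+1)$-dimensional subspaces of $H^1(\Omega)$.

\subsection{Poincar\'e inequality}
The Brunn--Minkowski inequality (see \cite{Ga}) states that
\begin{align}\label{eq:BM}
\vol((1-t)A+tB)\geq(\vol A)^{1-t}(\vol B)^t
\end{align}
for nonempty bounded open sets $A,B\subseteq\mathbb{R}^n$ and $0<t<1$.

The next lemma is a non-sharp form of the inequality in \cite{PW}. Its proof adapts to functions a known way of extracting isoperimetric bounds from \eqref{eq:BM}, for which see Bobkov \cite{Bo} and Barthe \cite{Ba}.

\begin{lem}\label{lem:poincare}
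Let $K$ be a bounded convex domain of diameter $D$. If $f\in H^1(K)$ has mean value $\bar f$, then
\begin{align*}
\|f-\bar f\|_{L^2(K)}\leq\frac{2D}{\log 2}\,\|\nabla f\|_{L^2(K)}.
\end{align*}
\end{lem}

\begin{proof}
By density we may take $f\in C^1(\mathbb{R}^n)$. Let $m$ be a median of $f$ on $K$, and let $g$ be either of the $C^1$ functions $(f-m)_+^2$ and $(f-m)_-^2$. For $0<t<1$ put $g_t(z):=\max_{|x-z|\leq tD}g(x)$.

For $s>0$ the set $A:=\{x\in K\mid g(x)>s\}$ has at most half the volume of $K$. Every point of $(1-t)A+tK$ lies in $K$ and within distance $tD$ of a point of $A$. Hence \eqref{eq:BM} gives
\begin{align*}
\vol\{z\in K\mid g_t(z)>s\}\geq(\vol A)^{1-t}(\vol K)^t\geq 2^t\vol A.
\end{align*}
Integrating in $s$, and using the uniform continuity of $\nabla g$ on bounded sets, we find
\begin{align*}
2^t\int_K g\leq\int_K g_t\leq\int_K g+tD\int_K|\nabla g|+o(t)\qquad(t\to0).
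\end{align*}
Thus $(\log2)\int_K g\leq D\int_K|\nabla g|$. Adding over the two choices of $g$ yields
\begin{align*}
(\log 2)\int_K(f-m)^2\leq 2D\int_K|f-m|\,|\nabla f|.
\end{align*}
The lemma follows from the Cauchy--Schwarz inequality, since $\|f-\bar f\|_{L^2(K)}\leq\|f-m\|_{L^2(K)}$.
\end{proof}

\subsection{Voronoi partition}
Points are called \emph{$r$-separated} if their mutual distances are at least $r$. Let $\{x_1,\dots,x_p\}$ be a maximal $r$-separated subset of a bounded convex domain $\Omega$. Its \emph{Voronoi cells}
\begin{align*}
C_i:=\{x\in\Omega\mid |x-x_i|<|x-x_j|\text{ for all }j\neq i\}
\end{align*}
are disjoint convex domains, and they cover $\Omega$ up to finitely many hyperplanes. By maximality $C_i$ lies in the open ball $B(x_i,r)$, so $\diam C_i\leq 2r$.

\section{Separated points and eigenvalues}

In this section we pass from eigenvalues to separated points and back. The first passage is Neumann bracketing, used as in \cite{F22}.

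\begin{prop}\label{prop:points}
Let $\Omega$ be a bounded convex domain, let $l\geq1$, and put $r:=1/(6\sqrt{\lambda_l(\Omega)})$. Then $\Omega$ contains $l+1$ points that are $r$-separated.
\end{prop}

\begin{proof}
Otherwise a maximal $r$-separated set has at most $l$ Voronoi cells. The $(l+1)$-dimensional space attaining the minimum in \eqref{eq:minimax} then contains some $f\neq0$ with mean zero on every cell. Squaring the inequality of Lemma \ref{lem:poincare} and summing over the cells, we get
\begin{align*}
\|f\|_{L^2(\Omega)}\leq\frac{4r}{\log2}\|\nabla f\|_{L^2(\Omega)}
\leq\frac{4}{6\log2}\|f\|_{L^2(\Omega)}.
\end{align*}
This is impossible because $6\log 2>4$.
\end{proof}

Up to the constant, the second passage is \cite[Lemma 3.1]{F22} and \cite[Theorem 3.2]{Fi}. Test functions on disjoint balls go back at least to Cheng \cite{Ch}. The most naive ones already give the right order in $n$.

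\begin{prop}\label{prop:tents}
If a bounded convex domain $\Omega'\subseteq\mathbb{R}^n$ contains $\delta$-separated points $y_0,\dots,y_k$, then $\lambda_k(\Omega')\leq 4e(n+1)^2/\delta^2$.
\end{prop}

\begin{proof}
The function $u_i(x):=(\delta/2-|x-y_i|)_+$ on $\Omega'$ vanishes outside the convex set $K_i:=\Omega'\cap B(y_i,\delta/2)$, and $\int_{\Omega'}|\nabla u_i|^2=\vol K_i$. Shrink $K_i$ towards $y_i$ by the factor $n/(n+1)$. The result is a subset of $K_i$ of volume $(1+1/n)^{-n}\vol K_i\geq e^{-1}\vol K_i$, on which $u_i\geq\delta/(2(n+1))$. Therefore
\begin{align*}
\int_{\Omega'}|\nabla u_i|^2\leq\frac{4e(n+1)^2}{\delta^2}\int_{\Omega'}u_i^2.
\end{align*}
The sets $K_i$ are disjoint, so the same inequality holds on the $(k+1)$-dimensional span of $u_0,\dots,u_k$. Now apply \eqref{eq:minimax}.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
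Take $r$ and $r$-separated points $x_0,\dots,x_l\in\Omega$ as in Proposition \ref{prop:points}. Put $j:=\lceil k/l\rceil$ and $\delta:=r/(2j)$. For each $i$ let $\nu_i$ be the unit vector pointing from $x_i$ to any other of these points. By convexity the points
\begin{align*}
x_i+a\delta\nu_i\qquad(i=0,\dots,l,\quad a=0,\dots,j-1)
\end{align*}
lie in $\Omega$, and hence in $\Omega'$. Two of them are at least $\delta$ apart if they have the same $i$, and at least $r-2(j-1)\delta=2\delta$ apart otherwise. Their number is $j(l+1)\geq k+1$, so Proposition \ref{prop:tents} gives
\begin{align*}
\lambda_k(\Omega')\leq\frac{4e(n+1)^2}{\delta^2}=576e\,(n+1)^2j^2\lambda_l(\Omega).
\end{align*}
As $576e<40^2$, the theorem is proved.
\end{proof}

For Theorem \ref{thm2} we reverse the inclusion by a homothety. Estimates of this type for the relative inradius are classical (compare \cite[Chapter 7]{Sc}), and the following one has a direct proof.

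\begin{lem}\label{lem:homothety}
Let $\Omega\subseteq\Omega'$ be bounded convex domains in $\mathbb{R}^n$ with $\vol\Omega=v\vol\Omega'$, and put $\theta:=v/(4(n+1))$. If the centroid of $\Omega$ is the origin, then $\theta\Omega'\subseteq\Omega$.
\end{lem}

\begin{proof}
Suppose that $x\in\Omega'$ and $\theta x\notin\Omega$. There is a linear function $\xi$ with $\xi<\xi(\theta x)$ on $\Omega$. Since $\xi$ has mean zero on $\Omega$, we have $\xi(\theta x)>0$ and may normalize $\xi(\theta x)=1$. Then $1-\xi$ is positive on $\Omega$ with mean one. By Markov's inequality, $A:=\{y\in\Omega\mid|\xi(y)|<1\}$ has at least half the volume of $\Omega$.

For integers $0\leq i<1/(2\theta)$, the set $(1-2i\theta)A+2i\theta x$ lies in $\Omega'$ and in the slab $\{|\xi-2i|<1\}$. These slabs are disjoint, so
\begin{align*}
\vol\Omega'&\geq\frac{\vol\Omega}{2}\sum_{0\leq i<1/(2\theta)}(1-2i\theta)^n\\
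&>\frac{\vol\Omega}{2}\int_0^{1/(2\theta)}(1-2\theta s)^n\,ds
=\frac{\vol\Omega}{4\theta(n+1)}=\vol\Omega',
\end{align*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Translate so that Lemma \ref{lem:homothety} applies. Theorem \ref{thm1} for the pair $\theta\Omega'\subseteq\Omega$ gives
\begin{align*}
\lambda_k(\Omega)\leq\big(40(n+1)\lceil k/l\rceil\big)^2\lambda_l(\theta\Omega').
\end{align*}
It remains to substitute $\lambda_l(\theta\Omega')=\theta^{-2}\lambda_l(\Omega')$.
\end{proof}

\section{Questions}

The factors $n^2$ and $(k/l)^2$ in Theorem \ref{thm1} are each necessary, but we do not know whether their product is.

\begin{quest}
In the setting of Theorem \ref{thm1}, is it true that $\lambda_k(\Omega')\lesssim(n+k/l)^2\lambda_l(\Omega)$?
\end{quest}

The factor $n^2$ enters only through Proposition \ref{prop:tents}, where it cannot be avoided. For this reason our method does not reach Funano's conjecture $\lambda_k(\Omega)\lesssim\lambda_{k-1}(\Omega)$, nor the dimension-free comparison asked for in \cite[Question 5.3]{F16}. A more modest problem is the following.

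\begin{quest}
What is the smallest power of $n$ that can replace $n^4$ in the inequality $\lambda_k(\Omega)\lesssim n^4v^{-2}\lambda_k(\Omega')$ given by Theorem \ref{thm2}?
\end{quest}

\end{document}
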